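\documentclass[letterpaper]{article}
\usepackage[letterpaper,left=1in,right=1in,top=1.5in,bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\uHH}{\underline{\mathrm{HH}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\we}{\simeq}
\newcommand{\iso}{\cong}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
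\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Hochschild-Kostant-Rosenberg versus Hodge-de Rham\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We attach to each principally polarized abelian variety $P$ in characteristic $p$ a smooth
projective variety $X(P)$ which has trivial canonical bundle and lifts to the Witt vectors.
The Hodge-de Rham spectral sequence of $X(P)$ degenerates if and only if $P$ is ordinary,
and the Hochschild-Kostant-Rosenberg theorem holds for $X(P)$ if and only if $P$ is
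superspecial. More precisely, the ranks of the HKR differential found by Antieau, Bhatt, and
Mathew and of the de Rham differential found by Petrov add up to $\dim P$. The reason is that
both are pieces of a single HKR differential, that of a universal vector extension. We also
show that the HKR spectral sequence of a variety which lifts together with its Frobenius can
have arbitrarily long differentials.

\paragraph{Mathematics Subject Classification 2020.} 14F40, 14G17, 14K05, 16E40.
\end{abstract}

\section{Introduction}

Hochschild, Kostant, and Rosenberg~\cite{hkr} identified the Hochschild homology groups of a
smooth algebra with its modules of differential forms. For a smooth scheme $X$ over a field
$k$, this says that the complex $\uHH_X=\mathrm{L}\Delta^*\Delta_*\Oscr_X$ has homology
sheaves $\Omega^t_X$. One obtains the HKR spectral sequence
$$\E_2^{s,t}=\H^s(X,\Omega^t_X)\Rightarrow\HH_{t-s}(X/k),$$
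in which $d_r$ has bidegree $(r,r-1)$. In the terminology of Antieau and Vezzosi~\cite{av},
the {\bf weak HKR theorem} for $X$ asserts that all differentials vanish, and the {\bf strong
HKR theorem} asserts that $\uHH_X\we\bigoplus_t\Omega^t_X[t]$.

Both are true in characteristic $0$, and in characteristic $p$ when $\dim X<p$, by work of
Swan~\cite{swan} and Yekutieli~\cite{yekutieli}. The case where $X$ is proper of dimension $p$
was added in~\cite{av}. Antieau, Bhatt, and Mathew~\cite{abm} then approximated $B\mu_p$ by
smooth projective varieties to show that
\begin{equation}\label{eq:abm}
d_p^{\mathrm{HKR}}\colon\H^0(X,\Omega^1_X)\rightarrow\H^p(X,\Omega^p_X)
\end{equation}
can be non-zero. Mundinger~\cite{mundinger} proved that there are never shorter
differentials, and computed $d_p$ for varieties which lift to $W_2(k)$.

De Rham cohomology has a parallel history. Let $X$ be smooth and proper over a perfect field
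of characteristic $p$, with Frobenius twist $X^{(1)}$. By a dimension count, the Hodge-de Rham
spectral sequence degenerates if and only if the conjugate spectral sequence
$\H^s(X^{(1)},\Omega^t)\Rightarrow\H^{s+t}_{\dR}(X)$ does. Deligne and Illusie~\cite{di}
proved degeneration when $X$ lifts to $W_2(k)$ and either $\dim X\leq p$ or Frobenius lifts as
well. Petrov~\cite{petrov} showed that a lift alone is not enough: on a liftable variety, the
first conjugate differential which can be non-zero is
\begin{equation}\label{eq:petrov}
d_{p+1}^{\mathrm{conj}}\colon\H^0(X^{(1)},\Omega^p)\rightarrow\H^{p+1}(X^{(1)},\Oscr),
\end{equation}
and sometimes it is non-zero.

\begin{question}\label{q:main}
What does the failure of the HKR theorem have to do with the failure of Hodge-de Rham
degeneration?
\end{question}

The problem is raised in~\cite[Remark~1.6]{av}. It comes up again in the introduction
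to~\cite{mundinger}, where the relation between the formula for~\eqref{eq:abm} and Petrov's
formula for~\eqref{eq:petrov} is left open. In the absence of torsion the two degenerations
are linked by an implication: Moore~\cite{moore} observes that Hodge-de Rham degeneration and
torsion-free crystalline cohomology together give the weak HKR theorem. We exhibit a family of
liftable varieties in which the differentials~\eqref{eq:abm} and~\eqref{eq:petrov} are instead
exactly complementary.

From now on $k$ is algebraically closed of characteristic $p>0$.

\begin{construction}\label{con:main}
Fix $n\geq 1$ and put $q=p^n$. Let $B'$ be an ordinary abelian variety of dimension $q$, and
let $G=B'[pq](k)\iso(\ZZ/pq)^q$ act on it by translations. Let $J$ be the kernel of the
augmentation $\ZZ[G]\rightarrow\ZZ/q$, and put $M=J\oplus J^\vee$, where $J^\vee$ is the dual
lattice. If $P$ is an abelian variety, then $\Hom(M,P)$ is a power of $P$ with an action of
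$G$. We define
$$X_n(P)=\left(B'\times\Hom(M,P)\right)/G,\qquad X(P)=X_1(P).$$
\end{construction}

The action is free, so $X_n(P)$ is smooth and projective. Recall that the $a$-number of a
$g$-dimensional abelian variety is $a(P)=\dim_k\Hom(\alpha_p,P)$. It is $0$ exactly when $P$
is ordinary, and $P$ is called superspecial when it takes its largest value $g$.

\begin{theorem}\label{thm:main}
Let $P$ be a principally polarized abelian variety of dimension $g\geq 1$ over $k$. Then
$X(P)$ has trivial canonical bundle and lifts to a smooth projective scheme over $W(k)$. Its
differentials~\eqref{eq:abm} and~\eqref{eq:petrov} satisfy
$$\rank d_p^{\mathrm{HKR}}=g-a(P),\qquad\rank d_{p+1}^{\mathrm{conj}}=a(P).$$
\end{theorem}

The sum of the two ranks is constant for the following reason. For an abelian variety $A$,
the complex $\RG(A,\Oscr_A)$ is dual to the fiber at the origin of the Hochschild complex of
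the dual abelian variety $A^\vee$. In the same way, $\RG_{\dR}(A)$ is dual to the fiber of the
Hochschild complex of the universal vector extension $A^\natural$ of $A^\vee$. Both
differentials are therefore governed by the HKR problem for commutative group schemes, and we
solve the relevant part of that problem in terms of Verschiebung. The derivative of
Verschiebung on $P^\natural$ always has rank $g$. Whatever part of this rank is not visible on
$P^\vee$ shows up in the conjugate spectral sequence.

When either rank is zero, much more is true.

\begin{corollary}\label{cor:main}
Let $P$ be as in Theorem~\ref{thm:main} and let $X=X(P)$.
\begin{enumerate}
\item[\rm(a)] The following are equivalent: $P$ is superspecial; the strong HKR theorem holds
for $X$; the weak HKR theorem holds for $X$.
\item[\rm(b)] The following are equivalent: $P$ is ordinary; $X$ lifts to $W(k)$ together with
its Frobenius; the Hodge-de Rham spectral sequence of $X$ degenerates.
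\end{enumerate}
\end{corollary}

\begin{example}
Letting $P$ vary over a modular curve gives a smooth projective family in which each fiber
satisfies exactly one of the two degeneration statements. The ordinary fibers are
counterexamples of the Antieau-Bhatt-Mathew type, and they specialize to counterexamples of
Petrov's type at the zeros of the Hasse invariant. In particular, neither form of the HKR
theorem is an open condition in liftable families. For $g\geq 2$ and $0<a(P)<g$, both spectral
sequences of $X(P)$ fail to degenerate.
\end{example}

The same argument works on later pages. For a smooth commutative group scheme $H$ over $k$,
let $r_n(H)$ be the rank of the derivative of the iterated Verschiebung
$V^n\colon H^{(n)}\rightarrow H$. Thus $r_0(P)=g$ and $r_1(P)=g-a(P)$, while $r_n(P)$ is the
$p$-rank of $P$ for $n\geq g$.

\begin{theorem}\label{thm:higher}
Let $P$ be a principally polarized abelian variety, let $q=p^n$, and let $X=X_n(P)$.
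\begin{enumerate}
\item[\rm(a)] In the HKR spectral sequence, the differential $d_r$ leaving $\E_r^{0,1}$ is
zero for $r\neq q$ and has rank $r_n(P)$ for $r=q$.
\item[\rm(b)] The kernel of the edge map
$\H^{q+1}(X^{(1)},\Oscr)\rightarrow\H^{q+1}_{\dR}(X)$ has dimension at least
$r_{n-1}(P)-r_n(P)$, with equality if $n=1$.
\end{enumerate}
\end{theorem}

\begin{example}
If $P\neq 0$ is ordinary, then $X_n(P)$ lifts to $W(k)$ with its Frobenius
(Lemma~\ref{lem:lift}), and $d_{p^n}\neq 0$ in its HKR spectral sequence. So the hypothesis
under which Deligne and Illusie split the whole de Rham complex does not even bound the length
of HKR differentials.
\end{example}

Section~\ref{sec:hochschild} expresses the Hochschild and de Rham complexes of our varieties
in terms of group schemes. The differentials are computed in Section~\ref{sec:proofs}, which
ends with an application to Hochschild cohomology.

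\begin{remark}
The closest earlier work is Petrov's. His counterexample comes from the observation that the
equivariant coherent cohomology of a power of a supersingular elliptic curve decomposes in
degrees $\leq p$ while its de Rham cohomology need not, and he shows that the first property
characterizes supersingularity~\cite[Section~1.3]{petrov}. We use the same discrepancy. He
detects it in the cohomology of an arithmetic group and then approximates a classifying stack.
We detect it on an abelian variety, which keeps the canonical bundle trivial and allows us to
compute exact ranks and to control the entire Hochschild complex.

Several other ingredients are borrowed. The use of the relation $[p]=VF$ to force an HKR
differential extends the argument for $B\mu_p$ in~\cite{abm}. For the multiplicative group,
the complexes of Section~\ref{sec:proofs} are chain complexes of tori, whose equivariant
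non-formality at all primes is due to Totaro~\cite{totaro}. Proposition~\ref{prop:fourier} is
the infinitesimal part of the Fourier transforms of Mukai~\cite{mukai}, Laumon~\cite{laumon},
and Rothstein~\cite{rothstein}. A different description of the de Rham complex as a derived
self-intersection, twisted by an Azumaya algebra, is given in~\cite{ach}.
\end{remark}

Our answer to Question~\ref{q:main} has two limitations. It concerns quotients of abelian
varieties, and we prove no identity between~\eqref{eq:abm} and~\eqref{eq:petrov} on an
arbitrary liftable variety. Also, $\dim X(P)=p+2gp^{2p}$ is much larger than the dimensions
$2p$ and $p+1$ reached in~\cite{abm} and~\cite{petrov} for the two differentials separately.

\section{Hochschild homology and abelian varieties}\label{sec:hochschild}

In this section $G$ is any finite group, and $\Dscr(k[G])$ is the derived $\infty$-category of
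complexes of $k$-vector spaces with $G$-action. Suppose that $G$ acts freely on a projective
variety $Y$ with quotient $X$. For $K\in\Dscr(k[G])$, let $K_X$ be the complex on $X$ obtained
from $\Oscr_Y\otimes_kK$ by descent. The functor $K\mapsto K_X$ commutes with truncations and
tensor products, and
$$\RG(X,K_X)\we\left(\RG(Y,\Oscr_Y)\otimes_kK\right)^{hG}.$$
We write $\H^s(X,K)$ for $\H^s(X,K_X)$.

Let $H$ be a smooth commutative group scheme over $k$, with cotangent space $\omega_H$ at the
origin. Put
$$T(H)=k\otimes^{\mathrm{L}}_{\Oscr_{H,0}}k.$$
One may replace the local ring by its completion. This complex is contravariant in $H$, and its
homology in degree $t$ is $\Lambda^t\omega_H$. An action of $G$ on $H$ by group automorphisms
makes $T(H)$ an object of $\Dscr(k[G])$.

\begin{lemma}\label{lem:hh}
Let $B'$ and $A$ be abelian varieties. Let $G\subseteq B'(k)$ act on $B'$ by translations and
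on $A$ by group automorphisms, and put $X=(B'\times A)/G$. Then
$$\uHH_X\we\bigoplus_j\Lambda^j\omega_{B'}[j]\otimes_kT(A)_X.$$
\end{lemma}

\begin{proof}
Let $Y=B'\times A$, and let $Y_0$ be the same variety with $G$ acting only on $A$. The
isomorphism $Y\times Y\rightarrow Y\times Y_0$ given by $(y,y')\mapsto(y,y'-y)$ is equivariant
and carries the diagonal to $Y\times 0$. Hence
$\uHH_Y\we\Oscr_Y\otimes_kT(B')\otimes_kT(A)$ equivariantly. The action on $T(B')$ is trivial,
so $T(B')$ is the sum of its shifted homology groups. Since $Y\rightarrow X$ is \'etale,
$\uHH_Y$ descends to $\uHH_X$.
\end{proof}

For a smooth $k$-scheme $Y$, let
$\varphi_Y\colon\RG(Y^{(1)},\Oscr)\rightarrow\RG_{\dR}(Y)$ be the map induced by the inclusion
$\Oscr_{Y^{(1)}}\rightarrow F_*\Omega^\bullet_Y$, where $F$ is the relative Frobenius. On
cohomology it is the edge map of the conjugate spectral sequence.

For an abelian variety $A$, let $A^\natural$ be the moduli space of algebraically trivial line
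bundles on $A$ with an integrable connection, rigidified at the origin. By~\cite{mm}, this is a
smooth commutative group scheme with Lie algebra $\H^1_{\dR}(A)$, and the forgetful map
$\rho\colon A^\natural\rightarrow A^\vee$ is surjective with kernel the vector group
$\H^0(A,\Omega^1_A)$. The Frobenius pullback of a line bundle on $A^{(1)}$ carries a canonical
connection, and this defines a homomorphism
$$\iota\colon A^{\vee(1)}\rightarrow A^\natural.$$
Its derivative is $\H^1(\varphi_A)$, which is injective because no differential of the
conjugate spectral sequence can hit $\H^1(A^{(1)},\Oscr)$.

\begin{proposition}\label{prop:fourier}
If $G$ acts on $A$ by group automorphisms, there is a commutative square in $\Dscr(k[G])$
$$\begin{CD}
T(A^{\vee(1)})^\vee @>{\we}>> \RG(A^{(1)},\Oscr)\\
@V{(\iota^*)^\vee}VV @VV{\varphi_A}V\\
T(A^\natural)^\vee @>{\we}>> \RG_{\dR}(A).
\end{CD}$$
\end{proposition}

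\begin{proof}
Let $S$ be the local ring of $A^\natural$ at the origin, and let $\Pscr$ be the universal line
bundle with connection on $A\times\Spec S$. The rule
$N\mapsto\mathrm{pr}_{A*}(\Pscr\otimes_SN)$ is an exact functor from $S$-modules to
$\Oscr_A$-modules with integrable connection, and it sends $k$ to $(\Oscr_A,d)$. It is
$G$-equivariant, since rigidified line bundles have no non-trivial automorphisms. By the
Spencer resolution, the derived endomorphisms of $(\Oscr_A,d)$ are $\RG_{\dR}(A)$. We obtain an
equivariant map
$$T(A^\natural)^\vee\we\RHom_S(k,k)\rightarrow\RG_{\dR}(A)$$
which is multiplicative on cohomology. On $\Ext^1$, it sends a tangent vector to the class of
the corresponding first order deformation of $(\Oscr_A,d)$, so it is an isomorphism there. The
algebra $\H^*_{\dR}(A)$ is the exterior algebra on $\H^1_{\dR}(A)$. The map is therefore
surjective on cohomology, and it is bijective by a dimension count.

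The top row is constructed in the same way, from the Poincar\'e bundle $\Pscr'$ of $A^{(1)}$
and the local ring $S'$ of $A^{\vee(1)}$. By definition of $\iota$, we have
$(1\times\iota)^*\Pscr\iso(F\times 1)^*\Pscr'$ as rigidified bundles with connection. Thus the
two functors intertwine restriction of scalars along $S\rightarrow S'$ with $F^*$. Restriction
of scalars induces the left vertical map. The functor $F^*$ induces $\varphi_A$, because its
derived right adjoint is the de Rham complex and the unit of the adjunction on
$\Oscr_{A^{(1)}}$ is the inclusion into $F_*\Omega_A^\bullet$.
\end{proof}

\begin{corollary}\label{cor:edge}
In the situation of Lemma~\ref{lem:hh}, assume that $B'$ is ordinary of dimension $b$, and put
$B=B'/G$. Then the kernel of $\H^i(\varphi_X)$ is dual to the cokernel of
$$\iota^*\colon\H^{b-i}(B,T(A^\natural))\rightarrow\H^{b-i}(B,T(A^{\vee(1)})).$$
\end{corollary}

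\begin{proof}
\'Etale descent and the K\"unneth formula identify $\varphi_X$ with
$(\varphi_{B'}\otimes\varphi_A)^{hG}$. The composite of $\varphi_{B'}$ with the projection
$\RG_{\dR}(B')\rightarrow\RG(B',\Oscr)$ is pullback by Frobenius, which is an equivalence as
$B'$ is ordinary. So $\varphi_{B'}$ has an equivariant left inverse, and its source is
equivariantly equivalent to $\RG(B',\Oscr)$. Writing
$\varphi_{B'}\otimes\varphi_A=(\varphi_{B'}\otimes 1)\circ(1\otimes\varphi_A)$, we see that the
kernel of $\H^i(\varphi_X)$ is isomorphic to the kernel of
$$\H^i(B,\RG(A^{(1)},\Oscr))\rightarrow\H^i(B,\RG_{\dR}(A)).$$
Now apply Proposition~\ref{prop:fourier} and Serre duality on the abelian variety $B$.
\end{proof}

The Verschiebung $V^m\colon H^{(m)}\rightarrow H$ induces a linear map from $\omega_H$ to its
Frobenius twist $\omega_{H^{(m)}}$. As $k$ is perfect, we can write this map as
$\alpha\mapsto 1\otimes C^m\alpha$ with $C^m\alpha\in\omega_H$. Denote its kernel by
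$\omega_H[C^m]$. This subspace has codimension $r_m(H)$. Let $\mathfrak{m}$ be the maximal
ideal of the complete local ring of $H$ at the origin, and let $f\in\mathfrak{m}$ lift
$\alpha$. The identity $[p^m]=V^m\circ F^m$ gives
\begin{equation}\label{eq:vf}
[p^m]^*f\in\mathfrak{m}^{p^m},\qquad
[p^m]^*f\equiv(C^m\alpha)^{p^m}\pmod{\mathfrak{m}^{p^m+1}}.
\end{equation}

\begin{lemma}\label{lem:verschiebung}
Let $P$ be an abelian variety and $n\geq 1$. The map
$\iota^*\colon\omega_{P^\natural}\rightarrow\omega_{P^{\vee(1)}}$ is surjective, and it maps
$\omega_{P^\natural}[C^n]$ onto $\omega_{P^{\vee(1)}}[C^{n-1}]$.
\end{lemma}

\begin{proof}
The derivative of $\iota$ is injective, so $\iota^*$ is surjective. Verschiebung is zero on
vector groups. Hence $V_{P^\natural}=\iota'\circ\rho^{(1)}$ for a homomorphism
$\iota'\colon P^{\vee(1)}\rightarrow P^\natural$ with $\rho\iota'=V_{P^\vee}$. We also have
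$\rho\iota=V_{P^\vee}$, because $V_{P^\vee}$ is dual to the Frobenius of $P$. Then
$\iota-\iota'$ maps an abelian variety to a vector group, and so $\iota'=\iota$. It follows
that
$$V^n_{P^\natural}=\iota\circ V^{n-1}_{P^{\vee(1)}}\circ\rho^{(n)}.$$
Since $\rho$ is smooth, it is injective on cotangent spaces. Therefore
$\omega_{P^\natural}[C^n]$ is the preimage of $\omega_{P^{\vee(1)}}[C^{n-1}]$ under $\iota^*$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We return to the notation of Construction~\ref{con:main}, and put $B=B'/G$. For a $G$-lattice
$N$, write $N_k=N\otimes k$, and write $\bar{x}\in N_k$ for the image of $x\in N$. If $H$ is a
smooth commutative group scheme, the cotangent space of $\Hom(N,H)$ is $N\otimes\omega_H$. The
filtration of $T(\Hom(N,H))$ by its truncations $\tau_{\geq t}$ gives a spectral sequence
$\E(N,H)$ with
$$\E_2^{s,t}=\H^s(B,\Lambda^t(N\otimes\omega_H))\Rightarrow\H^{s-t}(B,T(\Hom(N,H))),$$
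indexed like the HKR spectral sequence. It is covariant in $N$ and contravariant in $H$, and
$\E_2^{0,1}=N_k^G\otimes\omega_H$. Our first goal is to find the permanent cycles in this term
when $N=M$.

\begin{lemma}\label{lem:range}
In $\E(N,H)$, one has $d_r=0$ unless $p\leq r\leq q$.
\end{lemma}

\begin{proof}
The upper bound holds because $\dim B=q$. The lower bound is Lieberman's trick.
Multiplication by an integer $m$ on $N$ acts on $\E_r^{s,t}$ by $m^t$. If $m$ is a primitive
root modulo $p$, it follows that $(m^{r-1}-1)d_r=0$, so $d_r=0$ for $2\leq r<p$.
\end{proof}

Let $\epsilon\colon\ZZ[G]\rightarrow\ZZ$ be the augmentation and $I$ its kernel. For $Q=p^m$
with $m\geq 1$, put $J_Q=\epsilon^{-1}(Q\ZZ)$ and $x_Q=Q\cdot 1\in J_Q$. Thus $J=J_q$. These
lattices are universal in the following sense. If $x\in N$ is invariant modulo $QN$, then
\begin{equation}\label{eq:universal}
J_Q\rightarrow N,\qquad\lambda\mapsto\lambda x/Q
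\end{equation}
is an equivariant map sending $x_Q$ to $x$.

Contraction with $\epsilon$ defines a truncated Koszul complex
$$L_Q=\left(\Lambda^Qk[G]\rightarrow\cdots\rightarrow\Lambda^2k[G]\rightarrow k[G]\rightarrow
k\right)\we\Lambda^QI_k[Q],$$
with $k$ in degree $0$. The inclusion $k\rightarrow L_Q$ determines a class
$\theta_Q\in\H^Q(B,\Lambda^QI_k)$. For $\beta\in\omega_H$, let $\beta_*$ be the map on
cohomology induced by $I_k\rightarrow J_Q\otimes\omega_H$, $y\mapsto y\otimes\beta$.

\begin{proposition}\label{prop:koszul}
There is a decomposition of $G$-modules $(J_Q)_k=I_k\oplus k\bar{x}_Q$. In $\E(J_Q,H)$, one
has $d_r=0$ for $r<Q$, and
$$d_Q(\bar{x}_Q\otimes\alpha)=\pm(C^m\alpha)_*\theta_Q\qquad\text{for all }\alpha\in\omega_H.$$
\end{proposition}

\begin{proof}
Let $\ZZ e$ be a trivial $G$-module of rank one. There is an exact sequence of $G$-lattices
$$0\rightarrow J_Q\rightarrow\ZZ[G]\oplus\ZZ e\xrightarrow{(\epsilon,Q)}\ZZ\rightarrow 0,$$
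whose first map is $\lambda\mapsto\lambda-(\epsilon(\lambda)/Q)e$. Tensoring with $k$ shows
that $(J_Q)_k=I_k\oplus ke$ and $\bar{x}_Q=-e$. Applying $\Hom(-,H)$ gives an exact sequence
$$0\rightarrow H\xrightarrow{(\Delta,[Q])}\Big(\prod_{\gamma\in G}H\Big)\times H
\rightarrow\Hom(J_Q,H)\rightarrow 0.$$
Let $R$ and $S$ be the complete local rings at the origin of the first two terms. The
surjection is flat, so $T(\Hom(J_Q,H))\we R\otimes^{\mathrm{L}}_Sk$ equivariantly. Here $G$
acts trivially on $R$.

Put $\omega=\omega_H$. Choose a linear section of $\mathfrak{m}\rightarrow\omega$, and use it
to identify $R$ with $\prod_i\mathrm{Sym}^i\omega$. Taking these coordinates on each factor,
we get a regular system of parameters of $S$ which is permuted by $G$. Its Koszul complex is
an equivariant free resolution of $k$. Therefore $T(\Hom(J_Q,H))$ is represented by the complex
of $G$-modules
$$K=R\otimes_k\Lambda^\bullet W,\qquad W=(k[G]\oplus ke)\otimes_k\omega,$$
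whose differential is the $R$-linear derivation with
$$d(\gamma\otimes\alpha)=\alpha,\qquad d(e\otimes\alpha)=[Q]^*\alpha.$$

Give $\mathrm{Sym}^i\omega\otimes\Lambda^jW$ the weight $i+j$, so that $K=\prod_tK_t$. Write
$d=d'+d''$, where $d'$ and $d''$ are the parts of $d$ coming from the generators
$\gamma\otimes\alpha$ and $e\otimes\alpha$ respectively. Then $d'$ preserves weights, and $d''$
raises them by at least $Q-1$, by~\eqref{eq:vf}. The complex $(K_t,d')$ is the weight $t$ part
of the Koszul complex of the surjection $W\rightarrow\omega$, whose kernel is
$J_Q\otimes\omega$. So its homology is $\Lambda^t(J_Q\otimes\omega)$, concentrated in degree
$t$. As the weight filtration is complete, it follows that $K_{\geq t}\we\tau_{\geq t}K$. We
may thus compute $\E(J_Q,H)$ with the weight filtration. Each quotient
$K_{\geq t}/K_{\geq t+Q-1}$ is the direct sum of its graded pieces as a filtered complex of
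$G$-modules. Hence $d_r=0$ for $r<Q$.

Put $\beta=C^m\alpha$. The element $e\otimes\alpha\in K_1$ is $G$-invariant, and
$d(e\otimes\alpha)\equiv\beta^Q$ modulo $K_{>Q}$ by~\eqref{eq:vf}. By naturality for the
filtered map $K^G\rightarrow\RG(B,K_B)$, the class $d_Q(e\otimes\alpha)$ is, up to sign, the
class of the invariant cycle $\beta^Q$ in $\H^0(B,K_Q)$. Finally, the formula
$$y_1\wedge\cdots\wedge y_j\mapsto\beta^{Q-j}\otimes(y_1\otimes\beta)\wedge\cdots\wedge
(y_j\otimes\beta)$$
defines an equivariant chain map $L_Q\rightarrow(K_Q,d')$. It sends $1$ to $\beta^Q$, and on
homology it is the $Q$th exterior power of $y\mapsto y\otimes\beta$. So the class of $\beta^Q$
is $\beta_*\theta_Q$.
\end{proof}

The choice of $B'$ and $G$ is dictated by the next lemma.

\begin{lemma}\label{lem:theta}
The class $\theta_q\in\H^q(B,\Lambda^qI_k)$ is non-zero.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_q\in\Hom(G,k)=\H^1(G,k)$ be the coordinates of $G\iso(\ZZ/pq)^q$, reduced
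modulo $p$. The Hochschild-Serre spectral sequence shows that
$\H^1(G,k)\rightarrow\H^1(B,\Oscr_B)$ is injective. Both spaces have dimension $q$, and
$\H^*(B,\Oscr_B)$ is an exterior algebra. So $u=u_1\cdots u_q$ has non-zero image in
$\H^q(B,\Oscr_B)$. It is enough to show that $u\colon k\rightarrow k[q]$ factors through
$k\rightarrow L_q$ in $\Dscr(k[G])$.

Tensoring with $u_i\colon k\rightarrow k[1]$ gives a natural map $K\rightarrow K[1]$ for every
$K\in\Dscr(k[G])$. By the projection formula, this map is zero if $K$ is induced from a
subgroup on which $u_i$ vanishes. For $1\leq j\leq q$, the module $\Lambda^jk[G]$ is a sum of
modules induced from stabilizers of $j$-element subsets of $G$. Such a stabilizer has order at
most $q$, so it lies in the $q$-torsion subgroup of $G$, which is $pG$. Hence every $u_i$ acts
as zero on $\Lambda^jk[G]$.

In a cofiber sequence $K'\rightarrow K\rightarrow K''$, if $v'$ acts as zero on $K'$ and $v''$
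acts as zero on $K''$, then $v'v''$ acts as zero on $K$. The complex $L_q/k$ is filtered with
the $q$ graded pieces $\Lambda^jk[G][j]$, $1\leq j\leq q$. So $u$ acts as zero on $L_q/k$. By
naturality, the composite of the boundary map $(L_q/k)[-1]\rightarrow k$ with $u$ is zero,
which gives the factorization.
\end{proof}

\begin{corollary}\label{cor:cycles}
There is a decomposition $M_k^G=Z\oplus k\bar{x}_q$, independent of $H$, with the following
property. In $\E(M,H)$, every class in $\E_2^{0,1}$ survives to $\E_q$, and
$$\E_{q+1}^{0,1}=\E_\infty^{0,1}=(Z\otimes\omega_H)\oplus(\bar{x}_q\otimes\omega_H[C^n]).$$
\end{corollary}

\begin{proof}
The spectral sequence $\E(J,H)$ is a direct summand of $\E(M,H)$. If $\beta\neq 0$, the map
$I_k\rightarrow J\otimes\omega_H$ defining $\beta_*$ is a split injection of $G$-modules. By
Proposition~\ref{prop:koszul} and Lemma~\ref{lem:theta}, the class $\bar{x}_q\otimes\alpha$
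survives to $\E_q$, and $d_q$ kills it if and only if $C^n\alpha=0$. It remains to complete
$\bar{x}_q$ to a basis of $M_k^G=J_k^G\oplus(J^\vee_k)^G$ by vectors $\bar{x}$ for which
$\bar{x}\otimes\omega_H$ consists of permanent cycles. This property holds whenever $x$ is
invariant modulo $pq$: use the map~\eqref{eq:universal} with $Q=pq$,
Proposition~\ref{prop:koszul}, and Lemma~\ref{lem:range}.

We have $J_k^G=I_k^G\oplus k\bar{x}_q$, and $I_k^G$ is spanned by the image of
$\nu=\sum_{\gamma\in G}(\gamma-1)$. Since $\gamma\nu-\nu=-|G|(\gamma-1)$, the element $\nu$ is
invariant modulo $pqJ$.

The space $(J_k^\vee)^G$ is dual to the coinvariants $(J_k)_G=(G\otimes k)\oplus k\bar{x}_q$.
For $1\leq i\leq q$, choose a function $\tilde{u}_i\colon G\rightarrow\ZZ$ which lifts the
$i$th coordinate $G\rightarrow\ZZ/pq$ and vanishes at the identity. Extend it linearly to
$\ZZ[G]$, and let $y_i\in J^\vee$ be its restriction to $J$. Let $\eta=\epsilon/q\in J^\vee$.
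Then $\bar{\eta},\bar{y}_1,\ldots,\bar{y}_q$ is a basis of $(J^\vee_k)^G$. The element $\eta$
is invariant. For $\lambda\in\ZZ[G]$ we have
$\tilde{u}_i(\gamma^{-1}\lambda)\equiv\tilde{u}_i(\lambda)-\tilde{u}_i(\gamma)\epsilon(\lambda)$
modulo $pq$, and so
$$\gamma y_i-y_i\equiv-q\,\tilde{u}_i(\gamma)\,\eta\pmod{pqJ^\vee}.$$
Thus $y_i$ is invariant modulo $q$, and the resulting map~\eqref{eq:universal} from $J$ to
$J^\vee$ sends $I_k$ into the line $k\bar{\eta}$. As $q\geq 2$, this map kills $\Lambda^qI_k$.
By Proposition~\ref{prop:koszul} and naturality, $d_r(\bar{y}_i\otimes\alpha)=0$ for all
$r\leq q$. We take $Z$ to be the span of $\bar{\nu}$, $\bar{\eta}$, and the $\bar{y}_i$.
\end{proof}

The last preliminary concerns lifting.

\begin{lemma}\label{lem:lift}
If $P$ is principally polarized, then $X_n(P)$ has trivial canonical bundle and lifts to a
smooth projective $W(k)$-scheme. If $P$ is also ordinary, there is such a lift to which
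Frobenius extends.
\end{lemma}

\begin{proof}
A $p$-group has no non-trivial characters over $k$, so a translation-invariant volume form on
$B'\times\Hom(M,P)$ descends to $X_n(P)$.

We use the Serre-Tate canonical lift~\cite{katz}. It is a functor from ordinary abelian
varieties to projective abelian schemes over $W(k)$, compatible with Frobenius twists, and the
connected-\'etale sequence of the $p$-divisible group of a canonical lift splits functorially.
In particular, $G$ lifts to a group of sections of the canonical lift $\widetilde{B}'$ of $B'$.
The moduli stack of principally polarized abelian varieties is smooth over $\ZZ$, so $P$ has a
projective lift $\widetilde{P}$. Then $(\widetilde{B}'\times\Hom(M,\widetilde{P}))/G$ lifts
$X_n(P)$. If $P$ is ordinary, take $\widetilde{P}$ to be its canonical lift. By functoriality,
the relative Frobenius maps of $B'$ and $P$ lift, and the resulting map on
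$\widetilde{B}'\times\Hom(M,\widetilde{P})$ is $G$-equivariant. It descends to the quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Put $A=\Hom(M,P)$. By Lemma~\ref{lem:hh}, the HKR spectral sequence of $X$ is a sum of shifted
copies of the hypercohomology spectral sequence of $T(A)_X$, and
$$\H^0(X,\Omega^1_X)=\omega_{B'}\oplus(M_k^G\otimes\omega_P).$$
The first summand consists of permanent cycles, because the unit $k\rightarrow T(A)$ splits
off the homology in degree $0$. The projection $X\rightarrow B$ has a section, given by the
origin of $A$. Hence $\E(M,P)$ is a direct summand of the spectral sequence of $T(A)_X$, and it
contains the second summand above. By Corollary~\ref{cor:cycles}, the only non-zero
differential on $\E^{0,1}$ is $d_q$, and its rank is the codimension of $\omega_P[C^n]$. This
proves (a).

The functors $A\mapsto A^\natural$ and $A\mapsto A^{\vee(1)}$ are additive and contravariant,
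and $M\iso M^\vee$. So $\iota\colon A^{\vee(1)}\rightarrow A^\natural$ is equivariantly
identified with $\Hom(M,P^{\vee(1)})\rightarrow\Hom(M,P^\natural)$. By
Corollary~\ref{cor:edge}, the kernel in (b) is dual to the cokernel $D$ of
$$\iota^*\colon\H^{-1}(B,T(\Hom(M,P^\natural)))\rightarrow
\H^{-1}(B,T(\Hom(M,P^{\vee(1)}))).$$
Both groups have finite filtrations with graded pieces $\E_\infty^{s,s+1}$, $s\geq 0$, the top
quotient being $\E_\infty^{0,1}$. Thus $D$ surjects onto the cokernel of $\iota^*$ on
$\E_\infty^{0,1}$. By Corollary~\ref{cor:cycles} and Lemma~\ref{lem:verschiebung}, the latter
cokernel is
$$\omega_{P^{\vee(1)}}[C^n]\,/\,\omega_{P^{\vee(1)}}[C^{n-1}].$$
Since $P^\vee\iso P$, it has dimension $r_{n-1}(P)-r_n(P)$. This proves the inequality.

Suppose that $n=1$. By Lemma~\ref{lem:range}, only $d_p$ can be non-zero. Since $\dim B=p$, it
vanishes on $\E_p^{s,t}$ for $s\geq 1$, so $\E_\infty^{s,s+1}$ is a quotient of $\E_2^{s,s+1}$
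for these $s$. A linear section of $\omega_{P^\natural}\rightarrow\omega_{P^{\vee(1)}}$ shows
that $\iota^*$ is surjective on $\E_2$. It is therefore surjective on $\E_\infty^{s,s+1}$ for
all $s\geq 1$, and $D$ equals the cokernel on $\E_\infty^{0,1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{lem:lift}. By Theorem~\ref{thm:higher}(a), the rank of
$d_p^{\mathrm{HKR}}$ is $r_1(P)=g-a(P)$. Since $X(P)$ lifts to $W_2(k)$, the truncation of its
de Rham complex in degrees $<p$ splits~\cite[Th\'eor\`eme~2.1]{di}. So no conjugate
differential $d_r$ with $r\leq p$ hits $\H^{p+1}(X(P)^{(1)},\Oscr)$, and the kernel of the edge
map on this group is the image of $d_{p+1}^{\mathrm{conj}}$. By Theorem~\ref{thm:higher}(b),
it has dimension $r_0(P)-r_1(P)=a(P)$.
\end{proof}

For the corollary, the new input is that the endomorphisms of a superspecial abelian variety
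separate weights modulo $p^2-1$, whereas integers separate them only modulo $p-1$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) The strong HKR theorem implies the weak one, and the weak one implies $a(P)=g$ by
Theorem~\ref{thm:main}. Conversely, if $a(P)=g$, then $P$ is a product of supersingular
elliptic curves~\cite{oort}. For such a curve $E$, the ring $\End(E)\otimes\ZZ_p$ is local with
residue field $\FF_{p^2}$, so the image of $\End(E)$ in $\End(\omega_E)=k$ is $\FF_{p^2}$.
Hence $P$ has an endomorphism acting on $\omega_P$ by a generator $\zeta$ of
$\FF_{p^2}^\times$. It induces an endomorphism $\psi$ of the perfect complex
$\mathcal{T}=T(\Hom(M,P))_B$, which acts on the $t$th homology sheaf $\Hscr_t$ by $\zeta^t$.

The algebra $k[\psi]\subseteq\End(\mathcal{T})$ is finite-dimensional, and its idempotents
decompose $\mathcal{T}$ into generalized eigenspaces. The non-zero homology sheaves of each
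summand are the vector bundles $\Hscr_t$ with $t$ in a single class modulo $p^2-1$. For
$j\geq p^2-1$ we have $\Ext_B^{j+1}(\Hscr_t,\Hscr_{t+j})=0$, because $\dim B=p<p^2$. So the
Postnikov tower of each summand splits, and $\mathcal{T}\we\bigoplus_t\Hscr_t[t]$. By
Lemma~\ref{lem:hh}, $\uHH_X$ is a sum of shifts of the pullback of $\mathcal{T}$. The strong
HKR theorem follows.

(b) If $P$ is ordinary, then $X$ lifts with its Frobenius by Lemma~\ref{lem:lift}. Such a lift
splits the entire de Rham complex~\cite[Remarque~2.2(ii)]{di}, so the conjugate and Hodge-de
Rham spectral sequences degenerate. If the Hodge-de Rham spectral sequence degenerates, then so
does the conjugate one, and $a(P)=0$ by Theorem~\ref{thm:main}.
\end{proof}

The proofs use the group structure of $P$ throughout, which leaves the following open.

\begin{question}
Does the dichotomy of Corollary~\ref{cor:main} occur in a liftable family of simply connected
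varieties with trivial canonical bundle?
\end{question}

We close with the consequence for Hochschild cohomology. Let $\Theta_X$ denote the tangent
bundle.

\begin{proposition}
Let $P$ be as in Theorem~\ref{thm:main}, let $X=X(P)$, and let $d=\dim X$. The kernel of the
edge map $\H^d(X,\Theta_X)\rightarrow\HH^{d+1}(X/k)$ has dimension $g-a(P)$. The spectral
sequence $\H^s(X,\Lambda^t\Theta_X)\Rightarrow\HH^{s+t}(X/k)$ degenerates if and only if $P$ is
superspecial.
\end{proposition}

\begin{proof}
Hochschild cohomology is the hypercohomology of the dual of $\uHH_X$. The canonical bundle of
$X$ is trivial, so the edge map is Serre dual to
$\HH_1(X/k)\rightarrow\H^0(X,\Omega^1_X)$. The cokernel of this map has dimension $g-a(P)$ by
Theorem~\ref{thm:higher}(a). So degeneration forces $P$ to be superspecial. The converse
follows by dualizing the strong HKR theorem of Corollary~\ref{cor:main}(a).
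\end{proof}

\end{document}
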